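\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sB}{\mathsf{b}}

\begin{document}

\title{A Short Proof of the Genus Two Partition Function Formulas for Free
Bosonic and Lattice Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Mason and Tuite for the genus two
partition functions of Heisenberg and lattice vertex operator algebras. One
argument covers both sewing schemes and every rank, and it yields convergence
and modular invariance as well. It uses no graphical expansions, no closed
formulas for torus $n$-point functions and no prior sewing formulas. We also
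recover the fact that the partition functions in the two schemes differ.
\end{abstract}

\section{Introduction}

Let $L$ be a positive-definite even lattice of rank $l$. The graded dimension
of the lattice vertex operator algebra (VOA) $V_L$ is the theta function of
$L$ times the graded dimension
\[
Z^{(1)}_{M^l}(\tau)=\prod_{n\ge1}(1-q^n)^{-l},\qquad q=e^{2\pi i\tau},
\]
of the Heisenberg VOA $M^l$. Mason and Tuite \cite{MT} (see also \cite{MT3})
proved that this factorization persists at genus two. They build the surface
either by joining two tori (the $\epsilon$-formalism) or by adding a handle to
one torus (the $\rho$-formalism). Their main result (Theorems 6.1, 7.1, 8.5
and 9.1 of \cite{MT}) is that
\begin{gather}
Z^{(2)}_{M^l,\epsilon}=\frac{Z^{(1)}_{M^l}(\tau_1)Z^{(1)}_{M^l}(\tau_2)}
{\det(I-A_1A_2)^{l/2}},\qquad
Z^{(2)}_{M^l,\rho}=\frac{Z^{(1)}_{M^l}(\tau)}{\det(I-R)^{l/2}},
\label{intro1}\\
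\frac{Z^{(2)}_{V_L,\epsilon}}{Z^{(2)}_{M^l,\epsilon}}
=\theta^{(2)}_L(\Omega)
=\frac{Z^{(2)}_{V_L,\rho}}{Z^{(2)}_{M^l,\rho}},
\label{intro2}
\end{gather}
and that these functions are holomorphic and automorphic on the sewing domains.
Here $A_1,A_2,R$ are explicit infinite matrices, $\Omega$ is the period matrix
and $\theta_L^{(2)}$ is the Siegel theta function.

\medskip
The proof in \cite{MT} consists of four enumerations of labelled graphs. It
rests on the torus $n$-point formulas of \cite{MT1} and on the sewing theory of
\cite{MT2}, which develops that of Yamada \cite{Y}. Later work treats handles
attached to a sphere. There the determinant and the theta function have been
obtained from the MacMahon Master Theorem and its generalizations, together
with Yamada's method \cite{TZ,T}, and the theta function also from a genus $g$
Zhu recursion \cite{TW}. For holomorphic VOAs, Carpi and Codogni \cite{CC} use
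conformal blocks to show that the normalized partition function is a
Teichm\"uller modular form.

\medskip
Our proof is organized around a single linear equation,
\begin{equation}
\xi=W(m+B\xi). \label{key}
\end{equation}
The matrix $W$ records the sewing, while $B$ and $m$ record the tori. In
Section 2 we show that (\ref{key}) is the condition for a 1-form on the
punctured tori to descend to the sewn surface. This one observation shows that
$\det(I-WB)\neq0$ on the whole sewing domain, and it computes $\Omega$.

\medskip
Section 3 recalls the definition of the partition functions. In Section 4 we
show that the torus traces obey the integration by parts rule of a Gaussian
with mean $m$ and covariance $B$, and that sewing inserts
$\exp(\frac12x^TWx)$. The new mean is $m+B\xi$, with $\xi$ as in (\ref{key}),
and (\ref{intro1}) and (\ref{intro2}) follow together. Section 5 compares the
two formalisms. The Appendix concerns the definition of the domain in the
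$\rho$-formalism.

\medskip
The individual tools are not new. Gaussian evaluation of sewn free bosons is
standard in the operator formalism of string theory \cite{AGMV,DV}, and Lemma
\ref{Gauss} is the classical Gaussian integral in algebraic form. Lemma
\ref{Ward} is a case of Zhu's recursion \cite{Z}. The formulas in Proposition
\ref{period} are those of \cite{MT2}, and our derivation is close in spirit to
the jump problem method of \cite{HN}. The rank one argument in Section 4.2 is
taken from \cite{MT}. All of these are proved below. Our contribution is the
short route through (\ref{key}), which needs only standard facts about elliptic
functions, Riemann surfaces, Fredholm determinants and VOAs.

\section{Genus Two Riemann Surfaces from Sewn Tori}

\subsection{Some elliptic function theory}

Let $\Lambda_\tau=2\pi i(\mathbb Z\tau\oplus\mathbb Z)$, and let $D(q)$ be the
length of its shortest nonzero vector. The Eisenstein series $E_k(\tau)$, which
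vanish for odd $k$, are normalized by
\begin{equation}
P_1(z)=\frac12+\frac1{e^z-1}+\sum_{n\ge1}\frac{q^n}{1-q^n}(e^{-nz}-e^{nz})
=\frac1z-\sum_{k\ge2}E_kz^{k-1}. \label{P1}
\end{equation}
The function $P_1$ continues to an odd meromorphic function with poles on
$\Lambda_\tau$, and
\[
P_1(z+2\pi i)=P_1(z),\qquad P_1(z+2\pi i\tau)=P_1(z)-1.
\]
Put $P_{k+1}=-P_k'/k$. Then $P_2=\wp+E_2$, we have
$P_1(z-y)=\sum_{k\ge1}P_k(z)y^{k-1}$, and the constant term of $P_k$ at $0$ is
$E_k$. The prime form $K(z)=z+O(z^3)$ is the odd entire function with
$K'/K=P_1$.

\subsection{The $\epsilon$- and $\rho$-formalisms}

In both formalisms we have a possibly disconnected surface $X$, two points
$p_1,p_2\in X$ with local coordinates $z_a=x-p_a$, a sewing parameter $t$, and
two functions $\psi_1,\psi_2$ on $X$.
\begin{itemize}
\item[($\epsilon$)] $X$ is the disjoint union of the tori
$\mathbb C/\Lambda_{\tau_a}$, $a=1,2$, the $p_a$ are their origins, and
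$t=\epsilon$. The function $\psi_i$ is $1$ on the $i$th torus and $0$ on the
other.
\item[($\rho$)] $X=\mathbb C/\Lambda_\tau$, $p_1=0$, $p_2=w$ and $t=\rho$. Here
$\psi_1=1$ and $\psi_2(x)=P_1(x-w)-P_1(x)$.
\end{itemize}
Call radii $r_1,r_2$ \emph{admissible} if the closed disks $|z_a|\le r_a$ are
embedded and disjoint. The sewing domain $\mathcal D$ consists of the
parameters for which $|t|<r_1r_2$ for some admissible radii. Explicitly,
\begin{equation}
\begin{aligned}
\mathcal D^\epsilon&:\quad |\epsilon|<\tfrac14D(q_1)D(q_2),\\
\mathcal D^\rho&:\quad 2|\rho|^{1/2}<\min\{D(q),\,\mathrm{dist}(w,\Lambda_\tau)\}.
\end{aligned}\label{domains}
\end{equation}

\begin{remark}\label{domrem}
The construction in Section 2.3 of \cite{MT} requires $r_a<\frac12D(q)$, but
the resulting bound $2|\rho|^{1/2}<D(q)$ is missing from the displayed
definition of $\mathcal D^\rho$ there. We show in the Appendix that the
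partition function can diverge without it.
\end{remark}

Write $\bar1=2$ and $\bar2=1$. For $t\ne0$, let $X^\circ$ be $X$ with the disks
$|z_a|\le|t|/r_{\bar a}$ removed. The genus two surface $\mathcal S$ is
obtained by identifying the two annuli $|t|/r_{\bar a}<|z_a|<r_a$ through
$z_1z_2=t$.

In case ($\epsilon$), let $\sa_i,\sB_i$ be the cycles of the $i$th torus with
periods $2\pi i$ and $2\pi i\tau_i$. In case ($\rho$), choose a simple arc from
$p_1$ to $p_2$ which lifts to a path from $0$ to $w$. Let $\sa_1,\sB_1$ be the
cycles of the torus, drawn away from the arc and the disks. Let $\sa_2$ circle
$p_2$ anticlockwise, and let $\sB_2$ follow the arc and close up through the
handle.

A holomorphic 1-form on $\mathcal S$ with zero $\sa$-periods vanishes. If
$\nu_1,\nu_2$ are holomorphic with $\oint_{\sa_i}\nu_j=2\pi i\delta_{ij}$, then
the period matrix $\Omega_{ij}=\frac1{2\pi i}\oint_{\sB_i}\nu_j$ is symmetric
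with positive-definite imaginary part \cite{FK}. In case ($\rho$), twisting
$\sB_2$ around the handle changes $\Omega_{22}$ by an integer. Since $L$ is
even, this does not affect
\[
\theta^{(2)}_L(\Omega)=\sum_{\lambda\in L^2}e^{\pi i\Omega[\lambda]},\qquad
\Omega[\lambda]=\sum_{i,j=1}^2(\lambda_i,\lambda_j)\Omega_{ij}.
\]

\subsection{The period matrix}

Vectors and matrices are indexed by pairs $\kappa=(a,k)$ with $a\in\{1,2\}$ and
$k\ge1$. We agree that $P_k(x-y)=0$ if $x$ and $y$ lie on different tori.
Define symmetric matrices $B$ and $W$ by
\begin{gather*}
P_2\big((p_a+z)-(p_b+y)\big)=\frac{\delta_{ab}}{(z-y)^2}
+\sum_{k,n\ge1}B_{(a,k),(b,n)}z^{k-1}y^{n-1},\\
W_{(a,k),(b,n)}=-\delta_{\bar ab}\,\delta_{kn}\,t^k/k .
\end{gather*}
Let $\varphi_{a,k}(x)=kP_{k+1}(x-p_a)$. This is the coefficient of $y^{k-1}$ in
$P_2(x-p_a-y)$, so
\begin{equation}
\varphi_{b,n}(p_a+z)=\delta_{ab}\,nz^{-n-1}+\sum_{k\ge1}B_{(a,k),(b,n)}z^{k-1}.
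\label{phi}
\end{equation}
Let $m_i(a,k)$ be the coefficient of $z^{k-1}$ in $\psi_i(p_a+z)$. It is
$\delta_{k1}$ or $0$, except that in case ($\rho$)
\begin{equation}
m_2(1,k)=E_k-P_k(w),\qquad m_2(2,k)=P_k(-w)-E_k. \label{m2}
\end{equation}
Row $(a,k)$ of $W$ is divisible by $t^k$, so we have power series in $t$
\begin{equation}
\Delta=\det(I-WB)=\exp\Big(-\sum_{n\ge1}\frac{\Tr(WB)^n}{n}\Big),\qquad
Q_{ij}=m_i^T(I-WB)^{-1}Wm_j. \label{DQ}
\end{equation}

To match the notation of \cite{MT}, put
\[
C(k,n)=c_{kn}E_{k+n},\quad D(k,n)=c_{kn}P_{k+n}(w),\quad
c_{kn}=\frac{(-1)^{k+1}(k+n-1)!}{(k-1)!(n-1)!}.
\]
By Taylor's formula $B_{(a,k),(a,n)}=C(k,n)$, and in case ($\rho$) also
$B_{(2,k),(1,n)}=D(k,n)$. Conjugation by $\mathrm{diag}(t^{k/2}/\sqrt k)$
therefore turns $WB$ into
$-\left(\begin{smallmatrix}0&A_2\\A_1&0\end{smallmatrix}\right)$ or $R$
respectively, where
\[
A_a(k,n)=\frac{\epsilon^{(k+n)/2}}{\sqrt{kn}}C(k,n)\big|_{\tau_a},\quad
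R(k,n)=-\frac{\rho^{(k+n)/2}}{\sqrt{kn}}
\begin{pmatrix}D(k,n)&C(k,n)\\C(k,n)&D(n,k)\end{pmatrix}.
\]
Thus $\Delta=\det(I-A_1A_2)$ or $\det(I-R)$. Finally, set
\[
\Omega^0=\begin{pmatrix}\tau_1&0\\0&\tau_2\end{pmatrix}\quad(\epsilon),\qquad
\Omega^0=\frac1{2\pi i}\begin{pmatrix}2\pi i\tau&w\\
w&\log(-\rho/K(w)^2)\end{pmatrix}\quad(\rho).
\]

\begin{proposition}\label{period}
The series $\log\Delta$ and $Q_{ij}$ converge to holomorphic functions on
$\mathcal D$. For $t\neq0$ we have $\Omega=\Omega^0+Q/2\pi i$.
\end{proposition}

\noindent\textbf{Proof.} \emph{Estimates.} Choose admissible radii and
$0<\vartheta<1$ with $|t|<\vartheta^2r_1r_2$. Cauchy's inequalities give
\[
B_{(a,k),(b,n)}=O(r_a^{-k}r_b^{-n}),\qquad m_i(a,k)=O(r_a^{-k}),
\]
locally uniformly in the parameters. Let $H$ be the Hilbert space of vectors
with $\sum|\xi_{a,k}|^2(\vartheta r_a)^{-2k}<\infty$. In its obvious
orthonormal basis, $WB$ has entries $O(\vartheta^{k+n})$, and the vector $Wm_i$
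and the functional $m_i^T$ have entries $O(\vartheta^k)$. So $WB$ is a
holomorphic family of trace class operators on $H$, vanishing at $t=0$. Its
Fredholm determinant $\det(I-WB)$ is holomorphic, is nonzero exactly when
$I-WB$ is injective, and $I-WB$ is then invertible \cite{S}. For small $t$ the
expansions (\ref{DQ}) hold.

\medskip
\emph{Gluing.} Let $t\ne0$, and let $(\psi,m)$ be $(\psi_j,m_j)$ or $(0,0)$.
Suppose that $\xi\in H$ solves (\ref{key}), and put
\[
\nu=\Big(\psi+\sum_\kappa\xi_\kappa\varphi_\kappa\Big)dx .
\]
Since $(m+B\xi)_{a,k}=O(r_a^{-k})$, equation (\ref{key}) gives
$\xi_{a,k}=O((|t|/r_{\bar a})^k)$. On a compact subset of $X^\circ$, Cauchy's
inequalities give $\varphi_{a,k}=O(r^{-k})$ for some $r>|t|/r_{\bar a}$. Hence
the series converges locally uniformly on $X^\circ$. By (\ref{phi}), on the
annulus around $p_a$,
\begin{equation}
\nu=\Big(\frac{(-1)^a\varrho}{z_a}+\sum_{k\ge1}k\,\xi_{a,k}z_a^{-k-1}
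+\sum_{k\ge1}(m+B\xi)_{a,k}z_a^{k-1}\Big)dz_a, \label{laurent}
\end{equation}
where $\varrho\in\{0,1\}$ is the residue of $\psi$ at $p_2$. The relation
$z_1z_2=t$ gives
\[
dz_1/z_1=-dz_2/z_2,\qquad z_a^{k-1}dz_a=-t^kz_{\bar a}^{-k-1}dz_{\bar a}.
\]
So the two expansions (\ref{laurent}) agree if and only if
$k\xi_{\bar a,k}=-t^k(m+B\xi)_{a,k}$ for all $a,k$. This is (\ref{key}).
Therefore $\nu$ is a holomorphic 1-form on $\mathcal S$.

\medskip
\emph{The $\sa$-periods.} The function $\varphi_{a,k}$ has the primitive
$-P_k(x-p_a)$, so its $\sa$-periods vanish. If $(\psi,m)=(0,0)$, it follows
that $\nu=0$, and then $\xi=0$ by (\ref{laurent}). Thus $I-WB$ is invertible
throughout $\mathcal D$. With the other parameters fixed, $t$ ranges over a
disk centred at $0$, so the first assertion follows.

Next, $\oint_{\sa_i}\psi_jdx=2\pi i\delta_{ij}$, and
$\oint_{\sB_i}\psi_jdx=2\pi i\Omega^0_{ij}$ when $\sB_i$ is a cycle on a torus.
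This is obvious except for $\psi_2$ in case ($\rho$). There we write
$\psi_2(x)=\int_0^wP_2(x-y)dy$ along the arc, and use that $P_2\,dx$ has
periods $0$ and $1$ on $\sa_1$ and $\sB_1$. Hence $\nu=\nu_j$ when
$\psi=\psi_j$ and $\xi=(I-WB)^{-1}Wm_j$.

\medskip
\emph{The $\sB$-periods.} It remains to show that
\begin{equation}
\oint_{\sB_i}\nu_j=2\pi i\Omega^0_{ij}+m_i^T\xi . \label{bper}
\end{equation}
If $\sB_i$ lies on a torus, the quasi-periodicity of $P_1$ gives
$\oint_{\sB_i}\varphi_\kappa dx=m_i(\kappa)$, and we are done.

For $\sB_2$ in case ($\rho$), continue a primitive of $\nu_j$ along the arc. On
the annulus around $p_a$ it is $(-1)^a\varrho\log z_a+g_a$ plus a Laurent
series with no constant term. These two Laurent series agree at identified
points, so the period is $\varrho\log\rho+g_2-g_1$. We compute $g_2-g_1$ term
by term:
\[
\begin{array}{c|c|c}
\text{term}&\text{primitive}&\text{contribution to }g_2-g_1\\ \hline
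\psi_1&x&w\\
\psi_2&\log(K(x-w)/K(x))&-\log(-K(w)^2)\\
\varphi_{1,k}&-P_k(x)&E_k-P_k(w)\\
\varphi_{2,k}&-P_k(x-w)&P_k(-w)-E_k
\end{array}
\]
Comparison with (\ref{m2}) gives (\ref{bper}). \hfill$\square$

\section{Vertex Operator Algebras and Partition Functions}

\subsection{Heisenberg and lattice theories}

We use the following standard facts \cite{FLM,FHL,Z}. Let $h_1,\dots,h_l$ be an
orthonormal basis of $\mathfrak h=\mathbb C\otimes L$. Then
$V_L=\bigoplus_{\alpha\in L}M^l\otimes e^\alpha$, and we call $\alpha$ the
\emph{charge}. Zhu's vertex operators
\[
Y[v,z]=Y(e^{zL(0)}v,e^z-1)=\sum_nv[n]z^{-n-1}
\]
define an isomorphic VOA, with Virasoro modes $L[n]$ and weight spaces
$V_{[n]}$. The isomorphism fixes primary vectors.

The space $M^l\otimes e^\alpha$ consists of the polynomials in the $h_s[-k]$,
$k\ge1$, applied to $e^\alpha$. On it $h_s[k]$ acts as
$k\,\partial/\partial h_s[-k]$ and $h[0]$ acts as $(h,\alpha)$. The vector
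$e^\alpha$ is primary of weight $n_\alpha=(\alpha,\alpha)/2$, and
$L[-1]e^\alpha=\alpha[-1]e^\alpha$.

The Li--Zamolodchikov metric is the invariant bilinear form for $Y[\,,]$ with
$\langle\mathbf1,\mathbf1\rangle=1$. A bar denotes the dual basis. The adjoint
of $h[k]$ is $-h[-k]$, and $\overline{e^\alpha}$ is a multiple of
$e^{-\alpha}$. Invariance gives
$\langle\mathbf1,Y[e^\alpha,w]\overline{e^\alpha}\rangle=(-w^{-2})^{n_\alpha}$,
so by the grading
\begin{equation}
Y[e^\alpha,w]\,\overline{e^\alpha}=(-w^{-2})^{n_\alpha}(\mathbf1+O(w)).
\label{ope}
\end{equation}

\subsection{Genus one and genus two}

Put $\Y(v,z)=Y(e^{zL(0)}v,e^z)$, so that $\partial_z\Y(v,z)=\Y(L[-1]v,z)$. For
states of total charge zero, let
\[
Z^{(1)}_\alpha(v_1,x_1;\dots;v_n,x_n;\tau)
=\Tr_{M^l\otimes e^\alpha}\,\Y(v_1,x_1)\cdots\Y(v_n,x_n)q^{L(0)} .
\]
We first regard this as a series in $q$. By locality and associativity, each
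coefficient is a rational function of the $e^{x_i}$, symmetric in the pairs
$(v_i,x_i)$. Its expansion about $x_1=x_2$ is obtained by replacing the first
two pairs with $(Y[v_1,x_1-x_2]v_2,x_2)$.

For $V=M^l$ or $V_L$, the trace $Z_V^{(1)}$ over $V$ is $Z_0^{(1)}$ or
$\sum_\alpha Z_\alpha^{(1)}$ respectively. It vanishes if the total charge is
nonzero. The genus two partition functions of \cite{MT} are
\begin{align*}
Z^{(2)}_{V,\epsilon}&=\sum_{n\ge0}\epsilon^n\sum_{u\in V_{[n]}}
Z_V^{(1)}(u,0;\tau_1)\,Z_V^{(1)}(\bar u,0;\tau_2),\\
Z^{(2)}_{V,\rho}&=\sum_{n\ge0}\rho^n\sum_{u\in V_{[n]}}
Z_V^{(1)}(\bar u,w;u,0;\tau),
\end{align*}
where $u$ runs over any basis of $V_{[n]}$.

\section{Genus Two Partition Function for Free Bosonic and Lattice Theories}

\subsection{The partition functions $Z^{(2)}_{M^l}$ and $Z^{(2)}_{V_L}$}

Let $Z^0$ be the product of $Z^{(1)}_{M^l}$ over the one or two tori of $X$.

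\begin{theorem}\label{main}
In either formalism, the series $Z^{(2)}_{M^l}$ and $Z^{(2)}_{V_L}$ converge to
holomorphic functions on $\mathcal D$. Both as power series and as functions,
\[
Z^{(2)}_{M^l}=Z^0\Delta^{-l/2},\qquad
Z^{(2)}_{V_L}=Z^{(2)}_{M^l}\,\theta^{(2)}_L(\Omega).
\]
\end{theorem}

We begin by separating the charges. Fix $\lambda=(\lambda_1,\lambda_2)\in L^2$.
Put $\alpha=0$ in case ($\epsilon$) and $\alpha=\lambda_2$ in case ($\rho$).
Define a linear functional $\Phi$ on
$\mathcal F=(M^l\otimes e^{-\alpha})\otimes(M^l\otimes e^{\alpha})$ by
\[
\Phi(u_1\otimes u_2)=
\begin{cases}
Z^{(1)}_{\lambda_1}(u_1,0;\tau_1)\,Z^{(1)}_{\lambda_2}(u_2,0;\tau_2)&(\epsilon),\\
Z^{(1)}_{\lambda_1}(u_2,w;u_1,0;\tau)&(\rho).
\end{cases}
\]
Let $Z_\lambda=\sum_ut^{\mathrm{wt}[u]}\Phi(u\otimes\bar u)$, summed over a
homogeneous basis of the first factor. By definition,
\[
Z^{(2)}_{M^l}=Z_{(0,0)},\qquad Z^{(2)}_{V_L}=\sum_{\lambda\in L^2}Z_\lambda .
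\]

Write $x_{a,k,s}$ for $h_s[-k]$ acting on the $a$th factor. Then
$\mathcal F=\mathbb C[x]\,v$, where $v=\overline{e^\alpha}\otimes e^\alpha$.
The dual of the monomial $\prod h_s[-k]^{d_{ks}}\,\overline{e^\alpha}$ is
$\prod\frac1{d_{ks}!}(-h_s[-k]/k)^{d_{ks}}\,e^\alpha$. Summing over the
exponents, we find
\begin{equation}
Z_\lambda=t^{n_\alpha}\,\Phi\Big(\exp\Big(-\sum_{k,s}\frac{t^k}{k}
x_{1,k,s}x_{2,k,s}\Big)v\Big)
=t^{n_\alpha}\,\Phi\Big(e^{\frac12\sum_sx_s^TWx_s}\,v\Big), \label{casimir}
\end{equation}
where $x_s$ is the vector $(x_{\kappa,s})_\kappa$.

\begin{lemma}\label{Ward}
Let $\mu_s=(h_s,\lambda_1)m_1+(h_s,\lambda_2)m_2$, and let
$\partial_{\kappa,s}=\partial/\partial x_{\kappa,s}$. For all $U\in\mathcal F$,
\begin{equation}
\Phi(x_{\kappa,s}U)=\mu_s(\kappa)\Phi(U)
+\sum_{\kappa'}B_{\kappa\kappa'}\Phi(\partial_{\kappa',s}U). \label{rec}
\end{equation}
Moreover, $t^{n_\alpha}\Phi(v)=Z^0e^{\pi i\Omega^0[\lambda]}$.
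\end{lemma}

\noindent\textbf{Proof.} Let $h=h_s$ and $U=u_1\otimes u_2$. Consider one torus
of $X$, and let $\mathcal O$ be the product of the operators $\Y(u_a,p_a)$ in
its trace. Cyclicity of the trace and the commutator formula give
\begin{gather*}
(1-q^n)\,\Tr\,h(n)\mathcal Oq^{L(0)}=\Tr\,[h(n),\mathcal O]q^{L(0)},\\
[h(n),\Y(u,z)]=e^{nz}\sum_{k\ge0}\frac{n^k}{k!}\Y(h[k]u,z).
\end{gather*}
The mode $h(0)$ acts as a scalar, and (\ref{P1}) shows that
\[
\sum_{n\neq0}\frac{n^k}{k!}\frac{e^{-nz}}{1-q^n}
=P_{k+1}(z)-\tfrac12\delta_{k0}.
\]
Now insert $\Y(h,x)=\sum_nh(n)e^{-nx}$ into the trace for this torus. The terms
$\frac12\delta_{k0}$ cancel because the total charge is zero. So $\Phi(U)$
becomes
\[
\big((h,\lambda_1)\psi_1(x)+(h,\lambda_2)\psi_2(x)\big)\Phi(U)
+\sum_{\kappa'}\varphi_{\kappa'}(x)\Phi(\partial_{\kappa',s}U).
\]
By associativity, the coefficient of $z^{k-1}$ at $x=p_a+z$ is
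$\Phi(x_{a,k,s}U)$. Together with (\ref{phi}), this proves (\ref{rec}).

The second assertion is immediate in case ($\epsilon$). In case ($\rho$), the
relation $L[-1]e^\alpha=\alpha[-1]e^\alpha$ and (\ref{rec}) give
\[
\partial_w\Phi(v)=\big((\lambda_1,\alpha)-2n_\alpha P_1(w)\big)\Phi(v).
\]
Hence $e^{-(\lambda_1,\alpha)w}(-K(w)^2)^{n_\alpha}\Phi(v)$ is independent of
$w$. By (\ref{ope}), its value at $w=0$ is $Z^0q^{n_{\lambda_1}}$.
\hfill$\square$

\medskip
The lemma shows that $\Phi(U)$ is $\Phi(v)$ times a polynomial in the $E_k$ and
$P_k(w)$. In particular it is the $q$-expansion of a function which is
holomorphic for $w\notin\Lambda_\tau$, and we identify it with that function.

\begin{lemma}\label{Gauss}
Let $B$ and $W$ be symmetric matrices of finite size, with $W$ having entries
in $t\,\mathbb C[t]$, and let $m$ be a vector. Let $E$ be a linear functional
on $\mathbb C[x]$ which satisfies, in vector notation,
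\[
E(xf)=mE(f)+BE(\partial f)
\]
for all $f$. Then, as power series in $t$,
\[
E\big(e^{\frac12x^TWx}\big)=E(1)\det(I-WB)^{-1/2}
\exp\big(\tfrac12m^T(I-WB)^{-1}Wm\big).
\]
\end{lemma}

\noindent\textbf{Proof.} Put $g=e^{\frac\sigma2x^TWx}$ and
$T=(I-\sigma BW)^{-1}$. Since $\partial g=\sigma Wxg$, the hypothesis applied
to $fg$ can be solved to give
\[
E(xfg)=T\big(mE(fg)+BE(g\,\partial f)\big).
\]
Taking $f=1$ gives $E(xg)=Tm\,E(g)$. Taking $f$ to be each variable in turn
then gives $E(xx^Tg)=(Tmm^TT^T+TB)E(g)$. Hence
\[
2\,\partial_\sigma E(g)=E(x^TWx\,g)=\big(m^TT^TWTm+\Tr\,WTB\big)E(g).
\]
The geometric series for $T$ shows that
\[
T^TWT=\partial_\sigma(\sigma WT),\qquad
\Tr\,WTB=-\partial_\sigma\log\det(I-\sigma WB).
\]
Integrate from $\sigma=0$ to $\sigma=1$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} Modulo $t^N$, only the variables
with $k<N$ occur in (\ref{casimir}). By (\ref{rec}), Lemma \ref{Gauss} applies
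to $E(f)=\Phi(fv)$, with $l$ diagonal copies of $B$ and $W$ and with the vector
$(\mu_1,\dots,\mu_l)$. Since
$\sum_s(h_s,\lambda_i)(h_s,\lambda_j)=(\lambda_i,\lambda_j)$, we obtain
\[
Z_\lambda=Z^0e^{\pi i\Omega^0[\lambda]}\,\Delta^{-l/2}
\exp\Big(\frac12\sum_{i,j}(\lambda_i,\lambda_j)Q_{ij}\Big)
=Z^0\Delta^{-l/2}e^{\pi i\Omega[\lambda]},
\]
the last step by Proposition \ref{period}. Taking $\lambda=0$, and summing over
$\lambda$, gives the two identities of power series.

By Proposition \ref{period}, $\Delta^{-l/2}$ and each
$e^{\pi i\Omega[\lambda]}$ are holomorphic on $\mathcal D$, including at $t=0$.
Since $\mathrm{Im}\,\Omega>0$, the sum $\sum_\lambda e^{\pi i\Omega[\lambda]}$
converges locally uniformly where $t\ne0$. By the maximum principle in $t$, it
converges locally uniformly on all of $\mathcal D$. So $\sum_\lambda Z_\lambda$
is holomorphic on $\mathcal D$, and its Taylor coefficients in $t$ may be
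summed termwise. Its Taylor series is therefore $Z^{(2)}_{V_L}$, which
converges on each $t$-disk of $\mathcal D$. \hfill$\square$

\subsection{Modular-invariance properties}

Let $\gamma=\left(\begin{smallmatrix}a_1&b_1\\c_1&d_1\end{smallmatrix}\right)
\in SL(2,\mathbb Z)$. Write $\tau$ for the modulus of the torus containing
$p_1$, and put $J=c_1\tau+d_1$. Then $\gamma$ acts on $\mathcal D$ by
\[
(\tau_1,\tau_2,\epsilon)\mapsto(\gamma\tau_1,\tau_2,\epsilon/J),\qquad
(\tau,w,\rho)\mapsto(\gamma\tau,w/J,\rho/J^2).
\]
In case ($\rho$), let $G$ be this group. In case ($\epsilon$), let $G$ be
generated by it and the exchange $\beta$ of the two tori, so that
$G=(SL(2,\mathbb Z)\times SL(2,\mathbb Z))\rtimes\mathbb Z_2$.

The map $x\mapsto x/J$ on the first torus induces an isomorphism of sewn
surfaces. It replaces $(\sa_1,\sB_1)$ by
$(d_1\sa_1+c_1\sB_1,\,b_1\sa_1+a_1\sB_1)$ and fixes $\sa_2,\sB_2$. Likewise
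$\beta$ exchanges the two pairs of cycles. This embeds $G$ in
$Sp(4,\mathbb Z)$, and $\Omega$ is $G$-equivariant. The usual automorphy factor
$j=\det(C\Omega+D)$ is $j(\gamma,\Omega)=c_1\Omega_{11}+d_1$ and
$j(\beta,\Omega)=-1$ on the generators.

Define $Z^{(2)}_{V,\mathrm{mod}}$ by multiplying $Z^{(2)}_V$ by $q^{-l/24}$ for
each torus. Let $\chi$ be the character of $G$ given by
$\eta(\gamma\tau)^{-2}=\chi(\gamma)J^{-1}\eta(\tau)^{-2}$ and $\chi(\beta)=-1$.

\begin{theorem}\label{modular}
For $g\in G$ and $p\in\mathcal D$ with $t\neq0$,
\[
Z^{(2)}_{M^2,\mathrm{mod}}(gp)=\chi(g)\,j(g,\Omega)^{-1}
Z^{(2)}_{M^2,\mathrm{mod}}(p),\qquad
\frac{Z^{(2)}_{V_L}(gp)}{Z^{(2)}_{M^l}(gp)}=\theta_L^{(2)}(g\Omega).
\]
Thus $Z^{(2)}_{M^l,\mathrm{mod}}$ has weight $-l/2$, and the normalized lattice
partition function transforms exactly as $\theta_L^{(2)}$ does.
\end{theorem}

\noindent\textbf{Proof.} The second formula follows from Theorem \ref{main} and
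equivariance. Since $j$ is a cocycle, it suffices to check the first on
generators, and it is clear for $\beta$. For $\gamma$, the transformation laws
of $\wp$ and $E_2$ give
\[
P_2(z/J)\big|_{\gamma\tau}=J^2\big(P_2(z)\big|_\tau-\delta\big),\qquad
\delta=\frac{c_1}{2\pi iJ}.
\]
Let $\Sigma$ be diagonal, with $(a,k)$ entry $J^k$ if $p_a$ lies on the first
torus and $1$ otherwise. Then $\gamma$ sends $B$ to
$\Sigma(B-\delta m_1m_1^T)\Sigma$ and $W$ to $\Sigma^{-1}W\Sigma^{-1}$. The
formula for the determinant of a rank one perturbation gives
\[
\Delta(\gamma p)=\det(I-WB+\delta Wm_1m_1^T)=\Delta(p)(1+\delta Q_{11})
=\Delta(p)\,\frac{c_1\Omega_{11}+d_1}{J}.
\]
Now use that $Z^{(2)}_{M^2,\mathrm{mod}}$ is $\Delta^{-1}$ times one factor
$\eta^{-2}$ for each torus. \hfill$\square$

\section{Comparison of Partition Functions in the Two Formalisms}

By Theorem \ref{main}, the normalized partition functions depend only on
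$\Omega$. It is shown in \cite{MT} that this fails without normalization. We
recover that fact by degenerating one torus, a limit studied in \cite{HT}.

\begin{proposition}
Let $V=M^l$ or $V_L$ with $l\ge1$. There are points of $\mathcal D^\epsilon$
and $\mathcal D^\rho$ with the same period matrix, and with $\Omega_{12}$
arbitrarily small, at which $Z^{(2)}_{V,\epsilon}\neq Z^{(2)}_{V,\rho}$. The
modular partition functions also differ there.
\end{proposition}

\noindent\textbf{Proof.} Fix $\tau_1\in i\mathbb R_{>0}$. The function
$P_2(z)-z^{-2}$ is holomorphic in $(q,z)$ near $(0,0)$. So the estimates in
Proposition \ref{period} show that $\Delta$ and $Q$ are holomorphic in
$(q_2,\epsilon)$ near $(0,0)$. At $q_2=0$ we have $E_2(\tau_2)=-1/12$, and
modulo $\epsilon^3$,
\[
\Delta=1+E_2(\tau_1)\epsilon^2/12,\qquad Q_{11}=-\epsilon^2/12,\qquad
Q_{12}=-\epsilon .
\]
Fix a small $\epsilon\ne0$ and let $\tau_2\to i\infty$. The triple
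$(\Omega_{11},2\pi i\Omega_{12},e^{2\pi i\Omega_{22}})$ tends to a limit
$(\tau^*,w^*,0)$, with $2\pi i(\tau^*-\tau_1)=-\epsilon^2/12+O(\epsilon^3)$ and
with $w^*$ small and nonzero.

In the $\rho$-formalism the same triple is
\[
\big(\tau+O(\rho),\ w+O(\rho),\ -\rho K(w)^{-2}+O(\rho^2)\big),
\]
a local biholomorphism at $(\tau^*,w^*,0)$. So for large $\mathrm{Im}\,\tau_2$
the same $\Omega$ arises, with a suitable branch of the logarithm, from points
$(\tau,w,\rho)\to(\tau^*,w^*,0)$. Since
$q\partial_q\log Z^{(1)}_{M^l}=\frac l2(E_2+\frac1{12})$, we find
\[
\lim\frac{Z^{(2)}_{M^l,\epsilon}}{Z^{(2)}_{M^l,\rho}}
=\frac{Z^{(1)}_{M^l}(\tau_1)}{Z^{(1)}_{M^l}(\tau^*)}\,\Delta^{-l/2}\Big|_{q_2=0}
=1+\frac{l\,\epsilon^2}{288}+O(\epsilon^3)\neq1 .
\]
The ratio for $V_L$ is the same, because $\theta_L^{(2)}(\Omega)$ tends to the
genus one theta function at $\tau^*$, which is nonzero near the imaginary axis.
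The ratio of modular partition functions has the further factor
$(q_1q_2/q)^{-l/24}$, which tends to infinity. \hfill$\square$

\section{Final Remarks}

Mason and Tuite ask for a structural reason why both sewing schemes produce the
same theta function. The proof above supplies one. The exponent in Lemma
\ref{Gauss} is $\frac12m^T\xi$, where $\xi$ solves (\ref{key}). The same
equation makes $\nu$ a holomorphic 1-form on $\mathcal S$, and $m_i^T\xi$ is
then the correction to its $\sB_i$-period. Neither statement depends on whether
$p_1$ and $p_2$ lie on the same torus.

The paper \cite{MT} also rewrites the determinants as products over cycles, and
expands the ratio of the two partition functions for fixed $\rho/w^2$. These
supplements are not needed for the results above, and we have not rederived
them.

\section{Appendix}

We justify Remark \ref{domrem}. Take $l=1$, $\tau=iT$ with $T>2$, and
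$w=\pi T$. The condition $2|\rho|^{1/2}<\mathrm{dist}(w,\Lambda_\tau)$ alone
allows $|\rho|<\pi^2T^2/4$. We show that $Z^{(2)}_{M^1,\rho}$ diverges for
$|\rho|>\pi^2=D(q)^2/4$.

Give $M^1$ the positive-definite Hermitian form with $h(n)^*=h(-n)$, so that
$\Y(h,x)^*=\Y(h,-\bar x)$. Let $u=h[-k_1]\cdots h[-k_d]\mathbf1$ have weight
$n$. The operator $\Y(u,0)$ is the coefficient of $\prod x_i^{k_i-1}$ in
$\prod\Y(h,x_i)$, whose matrix elements are symmetric in the $x_i$. Hence
$\Y(u,0)^*=(-1)^{n-d}\Y(u,0)$. Also $\bar u=(-1)^du/N_u$ with $N_u>0$.
Therefore
\[
(-1)^nZ^{(1)}_0(\bar u,w;u,0;\tau)=N_u^{-1}\,
\Tr\,\Y(u,0)^*e^{-\pi TL(0)}\Y(u,0)e^{-\pi TL(0)} .
\]
This is a sum of squared absolute values of matrix elements, with positive
weights. For a lower bound keep only $u=h[-k]^2\mathbf1$, for which $N_u=2k^2$,
and only its vacuum matrix element. By (\ref{rec}) that element is
$C(k,k)|_{q=0}$. So the coefficient of $\rho^{2k}$ is at least
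\[
\frac1{2k^2}\left(\frac{(2k-1)!}{(k-1)!^2}\cdot
\frac{2\zeta(2k)}{(2\pi)^{2k}}\right)^2 ,
\]
whose $2k$th root tends to $\pi^{-2}$. \hfill$\square$

\end{document}
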